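# Condensation characterizes the fine structure of L[R]

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, λ, μ, ν are nonzero limit ordinals. Jensen's hierarchy is indexed by height, so $J^B_\lambda$ is the structure with predicate $B$ whose ordinals are those below λ. We write $X\prec_n M$ for $\Sigma_n$-elementarity. "Uniformly" means by one parameter-free formula for all λ.

### Previous results

Friedman's Characterization Theorem [F, Theorem 3] concerns systems $\vec F$ of Skolem functions satisfying four axioms: Monotonicity, Condensation, Continuity and Stability. It says that a ccc forcing adds a real $R$ for which $\vec F$ is *standard*. This means that $\vec F$ is uniformly $\Delta_1$ over the levels $J^R_\lambda$ and computes two kinds of hulls there: the $\Sigma_1$ hulls, and the fully elementary hulls containing a certain parameter.

To my knowledge this is still the best result of its kind. It says nothing about $\Sigma_n$ hulls for $1<n<\omega$, nor about admissibility.

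There are two related lines of work. The coding theorems of Sacks and Jensen (see [CF]) and Friedman's strong coding [F2] control admissible ordinals. Woodin's abstract condensation principles and their variants [L, FH] ask only that many substructures condense. They do not capture $L[R]$: Wu [W] showed that Strong Condensation is consistent with the failure of $\square_{\omega_1}$.

### New results

We replace Friedman's four axioms by one, which is also necessary. The real we obtain reproduces the given hierarchy at every level and every quantifier complexity, with no exceptional parameter.

A **system** is a class $A=\langle A_\delta:\delta\in\mathrm{Ord}\rangle$ with $A_{\lambda+m}\subseteq\lambda^{<\omega}$ and $A_m\subseteq\omega^{<\omega}$ for $m<\omega$. We identify it with the predicate $\{\langle\delta,x\rangle:x\in A_\delta\}$ and put $M_\lambda=J^A_\lambda$.

For $m\ge1$, call λ **$m$-small** if every ordinal below λ is $\Sigma_m$-definable in $M_\lambda$ without parameters.

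A real $R$ **defines** $A$ if $A\cap V_\omega$ is recursive in $R$, and there is a recursive sequence of formulas $\psi_m$ such that $\psi_m$ defines $A_{\lambda+m}$ over $J^R_\lambda$ for all λ and $m$.

Let $M\subseteq N$ be $J$-structures of height λ. Call $N$ **faithful** over $M$ if, for every $n\ge1$:

- **(F1)** For each $x\in\lambda^{<\omega}$, the same ordinals are $\Sigma_n$-definable from $x$ in $M$ and in $N$.
- **(F2)** $\{X\cap\lambda:X\prec_n M\}=\{Y\cap\lambda:Y\prec_n N\}$.
- **(F3)** $M$ and $N$ have the same $\Sigma_n$-projectum.
- **(F4)** $M$ satisfies $\Sigma_n$-collection if and only if $N$ does.

The $\Sigma_n$-projectum is the least limit $\rho<\lambda$ such that some subset of ρ that is $\Sigma_n$ with parameters lies outside the structure. It is λ if there is no such ρ.

**Theorem 1.** For a system $A$ the following are equivalent.

**(a) Condensation.** There is a recursive $k:\omega\to\omega\setminus\{0\}$ such that, whenever $X\prec_{k(m)}M_\lambda$, the transitive collapse of $(X,A_{\lambda+m}\cap X)$ is $(M_{\bar\lambda},A_{\bar\lambda+m})$ for some $\bar\lambda$.

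**(b) Locality.** There are a recursive $k$ and a recursive sequence of formulas $\varphi_m$ such that $\varphi_m$ defines $A_{\lambda+m}$ over $M_\lambda$ whenever λ is not $k(m)$-small.

**(c)** A σ-centered forcing of size at most $\aleph_1$ adds a real $R$ that defines $A$ and has the following properties for every λ:

- $J^R_\lambda$ is faithful over $M_\lambda$;
- $V\cap J^R_\lambda$ and $M_\lambda$ contain the same sets of ordinals.

**(d)** In some generic extension, a real $R$ defines $A$, and (F2) holds between $M_\lambda$ and $J_\lambda^R$ for all λ and $n$.

The preservation part needs no hypothesis on $A$.

**Theorem 2.** Let $A$ be any system, and let $g$ be generic for the forcing $P$ of §3. Then for every λ, the structure $N_\lambda=J_\lambda^{A,g}$ is faithful over $M_\lambda$, and $V\cap N_\lambda$ and $M_\lambda$ contain the same sets of ordinals.

**Corollary 3.** Every abstract Skolem system in the sense of [F], stable or not, satisfies (a)–(d). If it is stable, it is standard for the real in (c).

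In Corollary 3, Continuity is read as the proof in [F] uses it, namely as a definition. Section 7 makes this precise and also treats the weaker reading.

The plan of almost disjoint coding [JS], followed by persistence of predense sets and definability of forcing, is taken from [F]. Using generic sets as codes is a device of Jensen [BJW]. Comparing conditions with equal stems is a standard technique for σ-centered forcing.

## 2. Preliminaries

Put $M_{\lambda,m}=(M_\lambda,A_\lambda,\dots,A_{\lambda+m-1})$, an element of $M_{\lambda+\omega}$. We use the following standard facts about rudimentary functions (see [J] and [SZ, §1]). They also hold with a real as an additional predicate.

**(J1)** The following are uniformly $\Delta_1$ over $M_\lambda$: the map $\nu\mapsto M_\nu$, the canonical well-order, $\Delta_0$-satisfaction, and satisfaction for structures belonging to $M_\lambda$. Relations definable over such structures belong to $M_\lambda$.

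**(J2)** Each element of $M_\lambda$ has the form $f(M_{\nu_1},\dots,M_{\nu_r})$ or $f(\emptyset)$, with $\nu_i<\lambda$ and $f$ rudimentary in $A$. Hence a $\Sigma_1$-elementary substructure is determined by its ordinals.

**(J3)** Given a $\Delta_0$ formula ψ and functions $f_i$ rudimentary in $A$, one can compute $j$ and a formula $\psi^*$ such that for all λ and $\vec x\in M_\lambda$,
$$M_{\lambda+\omega}\models\psi(f_1(M_\lambda,\vec x),\dots)\iff M_{\lambda,j}\models\psi^*(\vec x).$$
Indeed, the $f_i$ raise rank by a bounded finite amount, so they consult only some $A{\restriction}(\lambda+j)$. This set is rudimentary in $M_\lambda$ and the predicates of $M_{\lambda,j}$, and rudimentary functions are simple.

Extend the word "defines" to systems. We say $C$ defines $A$ if $A\cap V_\omega$ is recursive in $C\cap V_\omega$, and from $m$ one can compute $j$ and a formula defining $A_{\lambda+m}$ over $(J^C_\lambda,C_\lambda,\dots,C_{\lambda+j-1})$ for every λ.

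**(J4)** If $C$ defines $A$, then $u\mapsto A\cap u$ is a uniformly $\Sigma_1$ function on $J^C_\lambda$, by (J1). So $M_\lambda$ is a uniformly $\Sigma_1$ subclass of $J^C_\lambda$. For $n\ge1$, $\Sigma_n$ formulas over $M_\lambda$ then translate effectively into $\Sigma_n$ formulas over $J_\lambda^C$. At λ, this uses the hypothesis only below λ.

In particular, two systems that define each other have the same levels and the same $\Sigma_n$ relations.

By the recursion theorem, a uniform definition at λ may refer to what the same definition yields at earlier levels. Its correctness is then proved by induction. We call this *effective recursion*.

Let $n(\lambda)$ be the least $m$ such that λ is $m$-small, or ∞ if there is none. Call λ *small* if $n(\lambda)<\infty$. Taking the least suitable parameter gives the following.

**(∗)** If a formula χ defines over $M_\lambda$, with some parameter, a partial map of ω onto λ, then λ is $k$-small for a $k$ computed from χ.

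## 3. The forcing

Fix any system $A$. Call $\delta=\lambda+m$ **active** if $m\ge n(\lambda)$. Active ordinals are countable.

For active δ, let $e_\delta(i)$ be the unique solution in $M_\lambda$ of the $i$-th $\Sigma_m$ formula, or ∅ if there is no unique solution. By (J2), $e_\delta$ maps ω onto $M_\lambda$. Put
$$I_\delta=\{i:e_\delta(i)\in A_\delta\}.$$

We next define $B_\delta\subseteq\omega\times\omega$ by recursion on $m$. For inactive δ put $I_\delta=B_\delta=\emptyset$. Let
$$K_{\lambda+m}=(M_\lambda,A_{\lambda+i},I_{\lambda+i},B_{\lambda+i})_{i<m}.$$
This structure need not be amenable, so we fix a convention. A $\Sigma_k$ formula over $K_\delta$ has $k$ alternating quantifier blocks, followed by a Boolean combination of $\Delta_0$ formulas of $M_\lambda$ and atomic formulas in the added predicates. For each $k$, satisfaction for these formulas is definable over $K_\delta$.

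A *Cohen condition* is a map $\sigma:l\times l\to2$ with $l<\omega$. For active $\delta=\lambda+m$, use $e_\delta$ to list the sets of Cohen conditions that are $\Sigma_{m+2}$ over $K_\delta$ with parameters. Build an increasing sequence of Cohen conditions. At step $i$, take the least proper extension lying in the $i$-th set if that set is dense, and the least proper extension otherwise. The union is the characteristic function of $B_\delta$. Put
$$b_{\delta,i}=\{j:(i,j)\in B_\delta\}.$$

Thus $B_\delta$ meets every dense $\Sigma_{m+2}(K_\delta)$ set. The objects $e_\delta$ and $B_\delta$ are defined over $M_{\lambda,m}$, and $I_\delta$ over $M_{\lambda,m+1}$, by formulas computed from $m$. In particular, $B_\delta$ does not depend on $A_\delta$.

A condition of $P$ is a pair $(s,u)$. Its *stem* $s$ is in $2^{<\omega}$, and $u$ is a finite set of pairs $(\delta,i)$ with δ active and $i\in I_\delta$. Put $(t,v)\le(s,u)$ if $t\supseteq s$, $v\supseteq u$, and
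$$t(j)=0\quad\text{whenever } |s|\le j<|t| \text{ and } j\in\bigcup_{x\in u}b_x.$$
Finitely many conditions with the same stem have a common extension. So $P$ is σ-centered, and $|P|\le\aleph_1$. For a generic $G$, let $g$ be the union of its stems, also viewed as a subset of ω.

Let $p{\restriction}\eta$ result from deleting the pairs with $\delta\ge\eta$, and put $P_\eta=\{p{\restriction}\eta:p\in P\}$. Members of $P_\eta$ are compatible in $P_\eta$ if and only if they are compatible in $P$.

By (J1), $P_\lambda=P\cap M_\lambda$ and its order are uniformly $\Delta_1$ over $M_\lambda$. We regard $P_{\lambda+m}$ as a subset of $M_\lambda$ by writing $i$ for $\lambda+i$. It and its order are then $\Pi_1$ over $K_{\lambda+m}$.

**Lemma 4.** For active δ, we have $i\in I_\delta$ if and only if $g\cap b_{\delta,i}$ is finite.

*Proof.* First, any finite intersection of distinctly indexed sets $b_{\delta,i}$ (δ active) or their complements is infinite. Induct on the number of ordinals involved, and let δ be the largest. The intersection $Z$ of the terms with smaller ordinals is infinite, and is quantifier-free definable over $K_\delta$ with parameters. For each $l$, the Cohen conditions realizing the remaining pattern at some $j\in Z\setminus l$ form a dense $\Sigma_1$ set. So $B_\delta$ meets it.

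If $i\in I_\delta$, the conditions containing $(\delta,i)$ are dense, and they force $g\cap b_{\delta,i}$ to be finite. If $i\notin I_\delta$, any $(s,u)$ can be extended to put an arbitrarily large element of $b_{\delta,i}\setminus\bigcup_{x\in u}b_x$ into $g$. ∎

**Lemma 5 (persistence).** Let $\delta=\lambda+m$ and $d\in\{1,2\}$. Suppose $D$ is predense in $(P_\delta)^d$ and is $\Sigma_{m+2}$ over $K_\delta$ with parameters. Then $D$ is predense in $P^d$.

*Proof.* We show by induction on $\eta\ge\delta$ that $D$ is predense in $(P_\eta)^d$. Only the step from an active $\eta=\lambda'+m'$ to $\eta+1$ needs proof. Note that $D$ is $\Sigma_{m'+2}$ over $K_\eta$: either $\lambda'=\lambda$ and $m'\ge m$, or $D\in M_{\lambda'}$.

Take conditions $(s_c,u_c\cup v_c)$ for $c<d$, with $u_c$ below η and $v_c\subseteq\{\eta\}\times I_\eta$. Let $E$ be the set of Cohen conditions σ for which there are $(q_c)_{c<d}\in D$ and $(t_c,w_c)\in P_\eta$ such that, for each $c<d$:

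1. $(t_c,w_c)$ extends both $q_c$ and $(s_c,u_c)$;
2. $\sigma(i,j)=0$ whenever $(\eta,i)\in v_c$, $j\ge|s_c|$ and $t_c(j)=1$.

The set $E$ is $\Sigma_{m'+2}$ over $K_\eta$. To see that it is dense, let σ have domain $l\times l$. Append $l$ zeros to each $s_c$, and apply the induction hypothesis to the resulting extensions of the $(s_c,u_c)$. This gives (1), with every new 1 at a position at least $l$. Extending σ by zeros gives (2).

So $B_\eta$ meets $E$. For the corresponding witnesses, $(t_c,w_c\cup v_c)$ extends both $q_c$ and $(s_c,u_c\cup v_c)$. ∎

## 4. Definability of forcing

Put $N_\lambda=J^{A,g}_\lambda$ and $N_{\lambda,j}=(N_\lambda,A_\lambda,\dots,A_{\lambda+j-1})$.

A *term* $t$ consists of an index for a function $f$ rudimentary in $A,g$, and a finite sequence $\vec\nu$ of limit ordinals. Its value is $t^g=f(N_{\nu_1},\dots,N_{\nu_r})$, or $f(\emptyset)$ if $r=0$. Let $T_\lambda$ be the set of terms with $\vec\nu$ below λ. Their values make up $N_\lambda$. Ordinals below λ, and finite sequences $x$ of them, have canonical terms $\check x$, given by a uniformly $\Sigma_1$ map.

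Let $\mathcal L_\lambda$ be the set of $\Delta_0$ sentences with constants from $T_\lambda$. The symbol ⊩ denotes ordinary forcing with $P$ over $V$.

Say that δ **supports** a sentence θ if the conditions in $P_\delta$ deciding θ form a predense subset of $P$. Larger ordinals then support θ too. If δ supports θ, then:

**(S)** $p\Vdash\neg\theta$ if and only if $p$ is incompatible with every $q\in P_\delta$ forcing θ. For $p\in P_\delta$, this says that no extension of $p$ in $P_\delta$ forces θ.

For a subset $W$ of the poset under discussion, $W^\perp$ denotes the set of conditions with no extension in $W$. The set $W\cup W^\perp$ is dense.

**Lemma 6.** For every λ:

1. λ supports every $\theta\in\mathcal L_\lambda$.
2. The relation $p\Vdash\theta$ on $P_\lambda\times\mathcal L_\lambda$ is uniformly $\Sigma_1$ over $M_\lambda$.
3. From a formula φ of the language of $N_{\lambda,j}$ one can compute $k\ge\max(j,2)$, independent of λ, such that the following holds for all $m\ge k$. The ordinal $\lambda+m$ supports each sentence "$N_{\lambda,j}\models\varphi(\vec t)$" with $\vec t\in T_\lambda$. Forcing for these sentences, restricted to $P_{\lambda+m}$, is defined over $K_{\lambda+m}$ by a $\Sigma_k$ formula computed from φ and $m$.

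*Proof.* Induct on λ. A sentence of $\mathcal L_\omega$ depends only on a finite part of $g$ and $A\cap V_\omega$, which can be computed from the sentence. This gives (1) and (2) at ω. They also pass to limits of limit ordinals.

Assume (1) and (2) at λ. We prove (3) by induction on φ, writing $\delta=\lambda+m$.

Atomic sentences in the language of $N_\lambda$ are supported by λ. By (S) and (2), their forcing relation on $P_\delta$ is $\Pi_2$ over $K_\delta$. Negation is handled by (S).

Every remaining case is a disjunction $\bigvee_z\theta_z$ of sentences already treated:

- a binary disjunction;
- an existential quantifier, where $z$ ranges over $T_\lambda$;
- the atomic sentence $t\in A_{\lambda+i}$, which is $\bigvee_{x\in A_{\lambda+i}}t=\check x$.

In each case there is $k\ge\max(j,2)$ such that, for all $m\ge k$, the ordinal δ supports each $\theta_z$ and
$$W=\{p\in P_\delta:\exists z\ p\Vdash\theta_z\}$$
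is $\Sigma_k$ over $K_\delta$. Then $W\cup W^\perp$ is $\Sigma_{k+1}$, so it is predense in $P$ by Lemma 5. Members of $W$ force the disjunction. By (S), $W^\perp$ is exactly the set of conditions in $P_\delta$ forcing its negation. So δ supports the disjunction, and (S) defines its forcing relation with complexity independent of $m$. This proves (3).

Finally, (J3) effectively translates each $\theta\in\mathcal L_{\lambda+\omega}$ into a sentence of the kind in (3). This gives (1) at $\lambda+\omega$. To determine whether $p\in P_{\lambda+\omega}$ forces θ, take $m\ge k$ with $p\in P_{\lambda+m}$ and evaluate the formula from (3) in $K_{\lambda+m}$. By (J1) and effective recursion, this is a uniform $\Sigma_1$ definition. ∎

For $p\in P_\lambda$ and sentences with constants in $T_\lambda$, define strong forcing as follows.

- For $\theta\in\mathcal L_\lambda$, $p\Vdash^*\theta$ means $p\Vdash\theta$.
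- $p\Vdash^*\exists\vec v\,\theta(\vec v)$ means that $p\Vdash^*\theta(\vec t)$ for some $\vec t\in T_\lambda$.
- For a $\Sigma_n$ sentence θ with $n\geq1$, $p\Vdash^*\neg\theta$ means that no extension of $p$ in $P_\lambda$ strongly forces θ.

We write $\Pi_n$ sentences as negated $\Sigma_n$ sentences. Strong forcing is inherited by extensions. By Lemma 6(2), it is $\Sigma_n$ over $M_\lambda$, without parameters, for each $\Sigma_n$ formula.

**Lemma 7.** Let $n\le n(\lambda)+1$, and let θ be $\Sigma_n$ or $\Pi_n$. For every generic $G$,
$$N_\lambda\models\theta\iff\exists p\in G\cap P_\lambda\ (p\Vdash^*\theta).$$
In particular, if $p\Vdash^*\theta$ then $p$ forces $N_\lambda\models\theta$.

*Proof.* The $\Delta_0$ case is Lemma 6(1), and existential steps are immediate.

For the negation of a $\Sigma_n$ sentence θ, let $W=\{p\in P_\lambda:p\Vdash^*\theta\}$. Since $n-1\le n(\lambda)$, we have $P_{\lambda+(n-1)}=P_\lambda$. The set $W\cup W^\perp$ is $\Sigma_{n+1}$, so $G$ meets it by Lemma 5. As $G\cap P_\lambda$ is a filter, it meets exactly one of $W$ and $W^\perp$. By induction, it meets $W$ exactly when θ is true. ∎

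## 5. Proof of Theorem 2

Write $M=M_\lambda$ and $N=N_\lambda$. The case $\lambda=\omega$ is trivial, so let $\lambda>\omega$.

By (J4), relations that are $\Sigma_n$ over $M$ are $\Sigma_n$ over $N$ in the same parameters. This gives one direction of (F1). By the Tarski–Vaught test, it also shows that $Y\prec_nN$ implies $Y\cap M\prec_nM$, which is one inclusion in (F2).

If $n\ge n(\lambda)$, every ordinal is $\Sigma_n$-definable in both structures, and (F1) and (F2) follow. So for these two clauses assume $n<n(\lambda)$.

### (F1)

Suppose the ordinal ξ is the unique solution in $N$ of a $\Sigma_n$ formula $\varphi(v,x)$. Choose $p\in G\cap P_\lambda$ with $p\Vdash^*\varphi(\check\xi,\check x)$. Choose $r\le p$ in $G$ forcing uniqueness, and let $s$ be its stem.

Consider the following property of an ordinal ζ:
$$\text{some } q\in P_\lambda\text{ with stem } s\text{ satisfies } q\Vdash^*\varphi(\check\zeta,\check x).$$
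The condition $r{\restriction}\lambda$ shows that ξ has it. Any such $q$ is compatible with $r$, so no other ordinal has it. Since $s\in V_\omega$, the property is $\Sigma_n$ over $M$ in $x$ alone.

### (F2)

Let $X\prec_nM$. We allow $X$ to lie in any outer model.

First, $X\cap P_\lambda=P_\eta$ for some η. Indeed, suppose an active $\delta=\nu+m$ is in $X$. Every ordinal below ν is definable in $M_\nu$, hence $\Sigma_1$-definable from δ in $M$. So $\delta\subseteq X$. We can therefore take η to be the least ordinal not in $X$.

Put $Y=\{t^g:t\in X\cap T_\lambda\}$. By (F1) for $\Sigma_1$ formulas, $Y\cap\lambda=X\cap\lambda$. We verify the Tarski–Vaught test for $Y$.

Suppose $N\models\exists v\,\varphi(v)$, where φ is $\Sigma_n$ with constants in $X\cap T_\lambda$. Let
$$W=\{q\in P_\lambda:\exists t\in T_\lambda\ q\Vdash^*\varphi(t)\},$$
and choose $p\in G\cap W$. If $r\le p$ in $P$, then $r{\restriction}\lambda\in W$. By $\Sigma_n$-elementarity, $W\cap X$ contains a condition with the same stem as $r$. So $W\cap X$ is predense below $p$ in $P$.

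Since $W\cap X=W\cap P_\eta$ is in $V$, there is $q\in G\cap W\cap X$. Elementarity gives $t\in X$ with $q\Vdash^*\varphi(t)$. Then $t^g\in Y$ is the required witness.

### Sets of ordinals

Let $a\in V\cap N$ be a set of ordinals. Choose $\nu<\lambda$ with $a\in N_{\nu+\omega}$. As $a\setminus\nu$ is finite, we may assume $a\subseteq\nu$. By (J3), $a=\{\xi<\nu:\theta_\xi\}$, where $\theta_\xi$ has the form "$N_{\nu,j}\models\varphi(\check\xi,\vec t)$". Choose $r\in G$ forcing this set to equal the ground model set $a$.

Take $\delta=\nu+m$ with $m$ large enough that Lemma 6(3) applies to φ and ¬φ. Let $W$ consist of the pairs in $(P_\delta)^2$ that decide some $\theta_\xi$ in opposite ways. By Lemma 5, $(r,r)$ is compatible with some $(p,q)\in W\cup W^\perp$. Since $r$ decides every $\theta_\xi$, the pair $(p,q)$ lies in $W^\perp$.

Now $p$ decides every $\theta_\xi$. Otherwise, by (S), we could extend $q$ in $P_\delta$ to decide some $\theta_\xi$ and extend $p$ in $P_\delta$ to decide it the other way.

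Since $p$ is compatible with $r$, we get $a=\{\xi:p\Vdash\theta_\xi\}$. This set is definable over $K_\delta$, so $a\in M_{\nu+\omega}\subseteq M$.

### (F3)

Fix a limit $\rho<\lambda$. A $\Sigma_n(M)$ subset of ρ outside $M$ is $\Sigma_n(N)$, and it lies outside $N$ by what was just proved.

Conversely, suppose every $\Sigma_n(M)$ subset of ρ is in $M$. Then $n<n(\lambda)$. For otherwise, with $\chi_i$ the $i$-th $\Sigma_n$ formula, the set $\{i:M\models\chi_i(i)\}$ would be a $\Sigma_n$-definable element of $M$. Its complement would then be defined by some $\chi_i$, which is impossible.

Let $a\subseteq\rho$ be defined over $N$ by a $\Sigma_n$ formula φ with constants in $T_\lambda$. Put
$$S=\{(s,\xi):\xi<\rho\text{ and some }p\in P_\lambda\text{ with stem }s\text{ strongly forces }\varphi(\check\xi)\}.$$
This set is $\Sigma_n(M)$. By [J], $J_\lambda\subseteq M$ contains a surjection of ρ onto $2^{<\omega}\times\rho$. Hence $S\in M$.

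If $(s,u)\in G$ and $j\ge|s|$, then $(g{\restriction}j,u)\le(s,u)$. So if $\xi\in a$, Lemma 7 gives $(g{\restriction}j,\xi)\in S$ for all large $j$. If $\xi\notin a$, then for all large $j$ some condition with stem $g{\restriction}j$ forces $\neg\varphi(\check\xi)$, and so $(g{\restriction}j,\xi)\notin S$. Thus $a$ is $\Delta_0$ in $S$, $g$ and $V_\omega$, and $a\in N$.

### (F4)

If either structure satisfies $\Sigma_n$-collection, then λ is a limit of limit ordinals. Collection passes from $N$ to $M$ by collecting ordinals μ such that $M_\mu$ contains a witness.

Suppose $M$ satisfies $\Sigma_n$-collection. Then $n\le n(\lambda)$. Otherwise we could collect witnesses for all satisfiable parameter-free $\Sigma_{n(\lambda)}$ formulas, and the collecting set would contain every ordinal of $M$.

It suffices to bound witnesses for a true statement $\forall v\in N_\nu\,\exists w\,\varphi(v,w)$, with φ a $\Sigma_n$ formula and $\nu<\lambda$. By Lemma 7, some $r\in G\cap P_\lambda$ forces this statement. For each $t\in T_\nu$, Lemma 7 also shows that the conditions strongly forcing some $\varphi(t,t')$ are dense below $r$ in $P_\lambda$.

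Write $p\Vdash^*\varphi(t,t')$ as $\exists z\,\chi(p,t,t',z)$, with χ a $\Pi_{n-1}$ formula. The usual closing-off argument with $\Sigma_n$-collection gives μ with $\nu<\mu<\lambda$ such that:

- $M_\mu\prec_{n-1}M$, and $M_\mu$ contains $r$ and all parameters;
- for each $t\in T_\nu$, the set $W_t=\{p\in P_\mu:M_\mu\models\exists t',z\ \chi(p,t,t',z)\}$ is dense below $r$ in $P_\mu$.

Being $k$-small is expressed by a $\Pi_{k+2}$ sentence. Since $n\le n(\lambda)$, elementarity gives $n(\mu)\ge n-2$. So $P_{\mu+m}=P_\mu$ for $m=\max(n-2,0)$.

Lemma 5 therefore applies to $W_t\cup\{q\in P_\mu:q\text{ is incompatible with }r\}$. Hence $G$ meets every $W_t$, and $N_\mu$ contains all the required witnesses. ∎

## 6. Proof of Theorem 1

**(a) ⇒ (b).** Fix $m$ and put $k=k(m)$. To each $\Sigma_k$ formula associate the function returning its least witness, or ∅ if there is none. Call compositions of these functions *Skolem terms*. Their evaluation is uniformly definable by a formula computed from $k$.

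For $x\in\lambda^{<\omega}$, the set $H(x)$ of values of Skolem terms at $x$ is $\Sigma_k$-elementary in $M_\lambda$. By (a) it collapses to some $M_{\bar\lambda}$, with $x$ going to some $\bar x$. The collapse commutes with Skolem terms, so $\bar x$ generates $M_{\bar\lambda}$. By (∗), $\bar\lambda$ is $k'$-small for a $k'$ computed from $k$.

Suppose λ is not $k'$-small. Then always $\bar\lambda<\lambda$. Moreover $(\bar\lambda,\bar x)$ is definable from $x$. It is the unique pair $(\nu,y)$ such that $y$ generates $M_\nu$, and the Skolem terms evaluated at $y$ in $M_\nu$ satisfy the same relations $=$ and $\in$ as they do at $x$ in $M_\lambda$. The equivalence
$$x\in A_{\lambda+m}\iff\bar x\in A_{\bar\lambda+m}$$
now supplies $\varphi_m$.

**(b) ⇒ (c).** We may take $k$ strictly increasing and positive. Move each $A_{\lambda+m}$ to position $\lambda+k(m)$, and fill the gaps with ∅. The old and new systems define each other. So by (J4) we may assume that $\varphi_m$ defines $A_{\lambda+m}$ whenever $\lambda+m$ is inactive.

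Force with $P$, and put $R=a\oplus g$, where $a$ is a recursive coding of $A\cap V_\omega$. We show by effective recursion that $R$ defines $A$.

At λ, the induction hypothesis and (J4) give a uniform definition of $M_\lambda$ over $J^R_\lambda$. Define the sets $A_\delta$, for $\delta=\lambda+m$, successively. Whether δ is active is expressed by a sentence over $M_\lambda$. If it is inactive, use $\varphi_m$. If it is active, then $e_\delta$ and $B_\delta$ are definable over $M_{\lambda,m}$, which has already been defined, and Lemma 4 gives
$$A_\delta=\{e_\delta(i):g\cap b_{\delta,i}\text{ is finite}\}.$$
The resulting formula is computed from $m$ and does not depend on λ.

So $R$ and $(A,g)$ define each other. By (J4), $J^R_\lambda$ and $N_\lambda$ have the same universe and the same $\Sigma_n$ relations. Theorem 2 gives (c).

**(c) ⇒ (d)** is immediate.

**(d) ⇒ (a).** Choose $k(m)\ge1$ recursively so that $\psi_m$ is $\Sigma_{k(m)}$. Given $X\prec_{k(m)}M_\lambda$, take $Y\prec_{k(m)}J^R_\lambda$ with the same ordinals. By (J4) and (J2), $Y\cap M_\lambda=X$.

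By the condensation lemma for $L[R]$, $Y$ collapses to some $J^R_{\bar\lambda}$. The collapse preserves $\psi_m$ and the uniform $\Sigma_1$ definitions of $M_\lambda$ and its predicate. So it sends $(X,A_{\lambda+m}\cap X)$ to $(M_{\bar\lambda},A_{\bar\lambda+m})$. ∎

## 7. Friedman's Skolem systems

We recall the definitions of [F]. An *abstract Skolem system* consists of partial functions $F^\delta_n:\omega\times\mathrm{Seq}(\delta)\to\delta$ for $n\ge1$, with δ a limit when $n>1$. Here $\mathrm{Seq}(\lambda+m)=\lambda^{<\omega}\cup(\lambda+m)^{\le m}$ and $\mathrm{Seq}(m)=m^{\le m}$.

Put $H^\lambda_n(z)=\{F^\lambda_n(i,z):i<\omega\}$. Let $\pi_{n,z}:\bar\lambda\to\lambda$ be its increasing enumeration, with $\bar\lambda$ a limit ordinal. Bars denote preimages, and a sequence is "in" a hull when its entries are. The axioms are:

- **(A)** $F^\delta_1$ increases with δ, and $z$ is in $H_1^\lambda(z)\subseteq H_2^\lambda(z)\subseteq\cdots$.
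- **(B)** For $m\le n$, the map $\pi_{n,z}$ carries $F^{\bar\lambda}_m$ to $F^\lambda_m$, preserving both values and undefinedness. Its extension by $\bar\lambda+i\mapsto\lambda+i$ does the same for $F_1^{\bar\lambda+m}$ and $F_1^{\lambda+m}$.
- **(C)** $F_1^\lambda=\bigcup_{\delta<\lambda}F_1^\delta$. For a parameter $p\in\lambda^{<\omega}$, we have $F^\lambda_{n+1}(i,x)=y$ if and only if there is $z$ with $p,x,y$ in $H^\lambda_n(z)$ and $F^{\bar\lambda}_{n+1}(i,\bar x)=\bar y$.

In [F], (C) is stated for some $p$. The proof of [F, Lemma 4] uses it as a definition of $F^\lambda_{n+1}$ from the earlier functions, with no choice of $p$ recorded. We read it accordingly: (C) holds for all sufficiently large $p$, meaning all $p$ containing the entries of some $p_\lambda$. Specifying $p$ by a formula would serve equally well. Proposition 8 treats an arbitrary choice.

View $\vec F$ as a system $A$. Let $A_m$ code $F_1^m$, and let $A_{\lambda+m}$ code $F_1^{\lambda+m}$ and, if $m\ge1$, $F_m^\lambda$. The ordinals $\lambda+i$ are written as tagged integers. Then $M_\lambda$ is our rendering of the structure $\langle\tilde J_\lambda^{\vec F},\vec F{\restriction}\lambda\rangle$ of [F].

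Put $H^\lambda(x)=\bigcup_nH_n^\lambda(x)$. The system is *stable* if, for each λ:

- each $\pi_{1,x}$ extends to a $\Sigma_1$-elementary map $M_{\bar\lambda}\to M_\lambda$;
- for some $q$, the enumeration of each $H^\lambda(x)$ containing $q$ extends to an elementary map from a level of the hierarchy into $M_\lambda$.

It is *standard for $R$* if it is uniformly $\Delta_1$ over the $J^R_\lambda$ and, for each λ:

- $H_1^\lambda(x)$ is the set of ordinals $\Sigma_1$-definable from $x$ in $J^R_\lambda$;
- for some $q$, each $H^\lambda(x)$ containing $q$ is the set of ordinals definable from $x$ in $J^R_\lambda$.

*Proof of Corollary 3.* We verify (b). By recursion on $n$, we compute $k_n$ and formulas defining $F_n^\lambda$ and $F_1^{\lambda+n}$ over $M_\lambda$ whenever λ is not $k_n$-small. By (C), $F_1^\lambda$ is uniformly $\Sigma_1$.

Suppose $F^\lambda_n$ has been defined. For any $z$, (B) gives $H_n^{\bar\lambda}(\bar z)=\bar\lambda$. By (∗), increasing $k_n$ excludes the case $\bar\lambda=\lambda$. Then $\pi_{n,z}$ is definable from $z$. It is the unique order isomorphism from a limit $\nu<\lambda$ onto $H_n^\lambda(z)$ of the form $F_n^\nu(i,z')\mapsto F_n^\lambda(i,z)$.

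Now (B) defines $F_1^{\lambda+n}(i,x)$, on taking $z$ to list the entries of $x$ below λ. Also, $F^\lambda_{n+1}(i,x)=y$ holds exactly when the right side of (C) holds for every $p$. This proves (b).

Suppose now that $\vec F$ is stable, and take $R$ from (c). Uniform $\Delta_1$-definability follows from (J4). By (F1), it suffices to check the two hull conditions in $M_\lambda$.

The first follows from stability and the $\Sigma_1$-definability of $F_1^\lambda$. For the second, let $q$ witness stability and lie in $H^\lambda(x)$. Then $H^\lambda(x)$ contains every ordinal definable from $x$. Conversely, each of its elements is definable from $x$: if λ is small, every ordinal is definable, and otherwise every $F_n^\lambda$ is definable. ∎

Under the weaker reading of (C), the cost is a parameter at successor levels.

**Proposition 8.** Let $\vec F$ be stable, with (C) assumed only for one parameter $p_\lambda$ at each λ. Then a σ-centered forcing of size at most $\aleph_1$ adds a real $R$ such that, for every λ, $\vec F{\restriction}\lambda$ is $\Delta_1$ over $J_\lambda^R$ and both properties listed in (c) hold. When $\lambda=\nu+\omega$, this is understood with ν and $p_\nu$ added to both structures as constants. At all other levels the $\Delta_1$ definition is uniform.

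*Proof.* The preceding argument gives a recursive sequence $\varphi_m$ such that $\varphi_m(\cdot,p_\lambda)$ defines $A_{\lambda+m}$ whenever λ is not small.

Define a system $C$ by recursion. Put $C_m=A_m$. Let $C_{\lambda+m}$ code $A{\restriction}(\lambda+m)$ if λ is $m$-small for $C$, and let it be empty otherwise. Then $C$ satisfies (b), and $A$ defines $C$. We prove by induction on λ:

> $J^C_\lambda$ and $M_\lambda$ have the same universe, and $\mu\mapsto A{\restriction}\mu$ (for $\mu<\lambda$) is uniformly $\Sigma_1$ over $J^C_\lambda$.

This statement implies that $u\mapsto A\cap u$ is $\Sigma_1$ over $J_\lambda^C$, in the parameters $\nu,p_\nu$ when $\lambda=\nu+\omega$. Indeed, the $A_{\nu+m}$ are read from $C$ if ν is small, and are defined from $p_\nu$ otherwise. By (∗), it follows that smallness of λ means the same for $A$ and for $C$. So the proposition follows by applying Theorem 1 to $C$.

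Consider the step from μ to $\mu+\omega$. The same two cases show that each $A_{\mu+m}$ is in $J^C_{\mu+\omega}$, so the universes agree. It remains to define $A{\restriction}\mu$ uniformly. This is immediate unless $\mu=\nu+\omega$.

Fix $c\ge2$ so large that any level whose elements are all $\Sigma_1$-definable from one parameter is $c$-small. If μ is $c$-small for $C$, read $A{\restriction}\mu$ from $C_{\mu+c}$. Otherwise ν is not small, since smallness of ν would make μ 2-small.

For $q\in\nu^{<\omega}$, let $M^q$ have the universe of $M_\mu$, with predicate $A{\restriction}\nu$ followed by the sets that the $\varphi_m(\cdot,q)$ define over $M_\nu$. Thus $M^{p_\nu}=M_\mu$. If $x\in\mu^{<\omega}$ includes ν and $q$, the $\Sigma_1$ hull of $x$ in $M^q$ equals its $\Sigma_1$ hull with respect to the predicate $A{\restriction}\nu$ alone.

Call $q$ *good* if each such hull, as a substructure of $M^q$, is isomorphic to some $M_{\mu'}$ with $\mu'\le\nu$. This is first-order over $J^C_\mu$: it says that some $\Sigma_1$-generator of $M_{\mu'}$ has the same $\Sigma_1$ type as $x$. By stability and the choice of $c$, the parameter $p_\nu$ is good.

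Suppose $q$ is good and $x$ includes $\nu,q,p_\nu$. The hulls of $x$ in $M^q$ and $M_\mu$ have the same universe, so they collapse to the same $M_{\mu'}$. Hence the two predicates agree on this hull. As $x$ was arbitrary, $M^q=M_\mu$. So $A{\restriction}\mu$ is definable as the predicate of $M^q$ for any good $q$, and effective recursion completes the induction. ∎

## 8. When forcing is needed

**Proposition 9.** Under $\mathrm{MA}_{\aleph_1}$, every system satisfying (a) is defined by a real $R\in V$ such that each $J^R_\lambda$ is faithful over $M_\lambda$. If $V=L$, some system satisfying (a) is defined by no real.

*Proof.* Condition (b) is absolute to $L[A]$, so we may apply Theorem 1 there. The model $L[A]$ satisfies CH, because its ccc extension is $L[R]$. So $P$ has at most $\aleph_1$ maximal antichains in $L[A]$, and $\mathrm{MA}_{\aleph_1}$ provides an $L[A]$-generic filter. Our proof of (F2) allowed substructures from any outer model, and the other clauses are absolute.

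Now assume $V=L$. For $Z\subseteq\omega_1$ define $A^Z$ by recursion. Put $A^Z_{\lambda+m}=\{\emptyset\}$ if λ is $m$-small and is the α-th small ordinal for some $\alpha\in Z$. Let all other entries be empty. This system satisfies (b), and hence (a).

Its small ordinals are unbounded in $\omega_1$. Indeed, for $\gamma<\omega_1$, the hull $H(\langle\gamma\rangle)$ of §6, formed in $M_{\omega_1}$, collapses to a small level above γ. Hence $Z\mapsto A^Z$ is injective. Each real defines only countably many systems, and $2^{\aleph_0}<2^{\aleph_1}$. ∎
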